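\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[1]
 {\renewcommand\theinnerassumption{#1}\innerassumption}
 {\endinnerassumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
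\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[A short proof for modulated dispersive PDEs]{A short proof of well-posedness for dispersive PDEs with rough dispersion management}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of T.~Robert states that local well-posedness obtained from Strichartz or local smoothing estimates persists when the dispersion is multiplied by the derivative of a continuous path with bounded local time. If the local time is also continuous and the mass is conserved, solutions are global even in the mass-critical case. We give a short, self-contained proof of this theorem, in the same solution space. It uses neither the duality between $U^2$ and $V^2$ nor an approximate equation. Dilating time by the size of the local time reduces the sub-critical, small data critical and large data critical statements to one contraction estimate.
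\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $\M$ be a manifold without boundary, $\K=\R$ or $\C$, and $W:\R\to\R$ a continuous path. This note concerns the Cauchy problem
\begin{equation}\label{EQ}
\partial_tu+\frac{dW}{dt}\LL u+\NN(u)=0,\qquad u(0)=u_0,
\end{equation}
for $u:\R\times\M\to\K$, with $\LL$ skew-adjoint. Since $W$ need not be differentiable, a solution always means a mild solution:
\begin{equation}\label{Duhamel}
u(t)=e^{-(W_t-W_0)\LL}u_0-\int_0^te^{-(W_t-W_\tau)\LL}\NN(u(\tau))\,d\tau .
\end{equation}

The best studied case is the nonlinear Schr\"odinger equation. For Brownian $W$, de Bouard and Debussche \cite{DBD} treated mass-subcritical powers, and Debussche and Tsutsumi \cite{DT} showed that the quintic equation on $\R$ is globally well-posed for all data in $L^2$. Pathwise theories were developed by Chouk and Gubinelli \cite{CG}, Duboscq and R\'eveillac \cite{DR}, and Tanaka \cite{Tanaka}. For periodic dispersion maps, Murphy and Van Hoose \cite{MVH} derived Strichartz estimates from the change of variable $z=W_t$ and the Christ--Kiselev lemma \cite{CK}; see \cite{MZ} for the endpoint.

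Robert \cite[Theorem 1.4]{R} proved an abstract theorem that applies to any equation solved by linear space-time estimates, and to any path with bounded local time. His proof first transfers the linear estimates by the occupation time formula. It then bounds the Duhamel term through the theory of $U^p$ and $V^p$ spaces: the duality between $DU^2$ and $V^2$, the embedding $V^2\subset U^p$, and a frequency truncation that makes the duality applicable. The three regimes of the theorem are closed separately, and mass conservation is obtained by solving a truncated equation and passing to the limit.

We keep the first step and replace the others. The resulting proof takes up Sections~\ref{SEC:prelim} and~\ref{SEC:proof}, and its only outside tool is the contraction principle. The two other theorems of \cite{R}, on the periodic Schr\"odinger equation, are not discussed here.

\subsection{Assumptions}
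We keep the labels of \cite{R}.

\begin{definition}
The \emph{local time} of $W$ on a bounded interval $I$, when it exists, is the density $\ell_I$ of the image under $W$ of Lebesgue measure on $I$. Thus, for measurable $F\ge0$,
\begin{equation}\label{occupation}
\int_IF(W_t)\,dt=\int_\R F(z)\ell_I(z)\,dz .
\end{equation}
\end{definition}

This is the occupation time formula; see \cite{GH} for background. The modulation will satisfy one of the next two conditions, of which the second is stronger.

\begin{assumption}{(A0)}
The function $(t,z)\mapsto\ell_{[0,t]}(z)$ belongs to $L^\infty_{\rm loc}(\R\times\R)$.
\end{assumption}

\begin{assumption}{(A0)*}
The map $t\mapsto\ell_{[0,t]}$ is continuous with values in $L^\infty_{\rm loc}(\R)$.
\end{assumption}

The linear part is of one of two kinds.

\begin{assumption}{(A1)}
$\M=\R^{d_1}\times\T^{d_2}$, and $\LL$ is a Fourier multiplier with symbol $i\varphi$, where $\varphi$ is real and $C^1$.
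\end{assumption}

\begin{assumption}{(A1)*}
$\M$ is a closed Riemannian manifold and $\LL$ has compact resolvent. Fourier coefficients are taken in an orthonormal eigenbasis of $\LL$.
\end{assumption}

In both cases $\jb D$ is the multiplier with symbol $\jb\xi$, and $H^\sigma=\jb D^{-\sigma}L^2(\M)$. We put $H^\infty=\bigcap_\sigma H^\sigma$ and $H^{-\infty}=\bigcup_\sigma H^\sigma$, and write $\jb{f,g}$ for the pairing that extends $\int_\M f\bar g\,dx$.

\begin{assumption}{(A2)}
$\NN$ maps $H^\infty$ into $H^{-\infty}$, and $\NN(0)=0$.
\end{assumption}

\begin{assumption}{(A3)}
In addition to (A2), $\Real\jb{\NN(\phi),\phi}=0$ for every $\phi\in H^\infty$.
\end{assumption}

The space-time norms are of Strichartz or of local smoothing type:
\begin{equation}\label{norms}
\|u\|_{S(I)}=\|u\|_{L^p(I;X)}\qquad\text{or}\qquad
\|u\|_{S(I)}=\big\|\,\|Bu(t,x)\|_{L^p_t(I)}\big\|_{Y},
\end{equation}
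where $2<p=p(S)<\infty$. Here $X\subset H^{-\infty}$ is a Banach space, $B$ is a linear operator acting in $x$ (typically $|D|^\theta$), and $Y$ is a Banach lattice of functions on $\M$. These are the spaces $S^{p,+}$ and $S^{p,-}$ of \cite{R}. As usual, they are understood to be complete: the bounded functions $I\to L^2$ with finite $S(I)$-norm form a Banach space under $\sup_I\|u(t)\|_{L^2}+\|u\|_{S(I)}$.

In \cite{R} it is not specified which spatial spaces may be used in the reversed order. We require that for some $r>2$, whenever $I_1,\dots,I_N\subset I$ are disjoint intervals,
\begin{equation}\label{upper}
\Big\|\sum_k\ind_{I_k}u_k\Big\|_{S(I)}\le\Big(\sum_k\|u_k\|_{S(I)}^r\Big)^{1/r}.
\end{equation}
For the first norm in \eqref{norms} this is automatic, with $r=p$. For the second, with $Y=L^q$ and $2<q\le\infty$, it holds with $r=\min(p,q)$, by $\ell^r\subset\ell^p$ and the triangle inequality in $L^{q/r}$. The proof of the transference principle in \cite[Proposition 2.9(iv)]{R} tacitly uses \eqref{upper} with $r=p$. So our class contains the norms to which that proof applies, and also all the norms in the examples of \cite{R}. Appendix~\ref{SEC:app} shows that the theorem is false if \eqref{upper} is simply left out.

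\subsection{Statement of the result}
Let $\EE$ be a finite family of such norms. For $\sigma\in\R$, let $\Sb^\sigma_T$ consist of the $u\in C([0,T];H^\sigma)$ for which
\[
\|u\|_{\Sb^\sigma_T}=\|u\|_{L^\infty([0,T];H^\sigma)}+\max_{S\in\EE}\|\jb D^\sigma u\|_{S([0,T])}
\]
is finite. The solution space $X^s_T$ is the atomic space of \cite{R}, recalled in Definition~\ref{DEF:X}.

\begin{theorem}[{\cite[Theorem 1.4]{R}}]\label{THM}
Assume \textup{(A2)} and one of \textup{(A1)}, \textup{(A1)*}, and let $s\in\R$. Suppose that there are $C_0,C_1,n>0$ and $\eta\ge0$ such that
\begin{equation}\label{linear}
\|e^{-t\LL}\phi\|_{S([0,1])}\le C_1\|\phi\|_{L^2}
\end{equation}
for all $S\in\EE$ and $\phi\in L^2$, and
\begin{equation}\label{nonlinear}
\Big|\int_0^T\jb{\NN(u)-\NN(v),w}\,dt\Big|\le C_0T^\eta\|u-v\|_{\Sb^s_T}\big(\|u\|_{\Sb^s_T}+\|v\|_{\Sb^s_T}\big)^n\|w\|_{\Sb^{-s}_T}
\end{equation}
for all $T\in(0,1]$, $u,v\in\Sb^s_T$ and $w\in\Sb^{-s}_T$.

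\smallskip\noindent
\textup{(i)} Assume \textup{(A0)}. Say that $(R,T)$ is good if every $u_0$ with $\|u_0\|_{H^s}\le R$ has a unique mild solution in $C([0,T);H^s)\cap X^s_T$, and the solution map is Lipschitz from this ball into that space.
\begin{itemize}
\item If $\eta>0$, or if \textup{(A0)*} holds, then for every $R>0$ there is $T>0$ such that $(R,T)$ is good.
\item If $\eta=0$, then for every $T>0$ there is $R>0$ such that $(R,T)$ is good.
\end{itemize}

\noindent
\textup{(ii)} Let $s=0$ and assume \textup{(A3)}. Assume also either \textup{(A0)*}, or \textup{(A0)} and $\eta>0$. Then the solution is global for every $u_0\in L^2$.
\end{theorem}

The left side of \eqref{nonlinear} is a Lebesgue integral in $t$, with $\NN$ acting at each fixed time. We use it only for $w$ with values in $H^\infty$. The integral in \eqref{Duhamel} is likewise understood after pairing with elements of $H^\infty$.

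\begin{remark}
The proof rests on two observations. First, \eqref{nonlinear} does not involve $W$, so it can be applied after a dilation of time. Dilating by the size of the local time makes the linear bounds uniform in the interval, and leaves one explicit factor in front of the nonlinearity. For $\eta\le1$ and $T$ bounded, the single condition
\[
T^\eta\big(T+\|\ell_{[0,T]}\|_{L^\infty}\big)^{1-\eta}R^n\ll1
\]
then makes $(R,T)$ good. Second, testing \eqref{nonlinear} against a piecewise free wave bounds the number of times the Duhamel integral can move by a given amount. Stopping at those times produces its atomic decomposition directly.
\end{remark}

\begin{remark}
The dilation also settles a point left open by the argument in \cite{R}. There, large critical data are handled by an inequality $\|u\|_{\Sb^s_T}\le C_W(T)\|u\|_{X^s_T}$ with $C_W(T)\to0$. Such a bound holds only for the space-time part of the norm, because the $L^\infty H^s$ norm of a free wave does not decrease with $T$. This is enough when the $L^\infty H^{\pm s}$ norms can be dropped from \eqref{nonlinear}. Our proof uses \eqref{nonlinear} exactly as stated.
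\end{remark}

\begin{remark}
The transfer of \eqref{linear} by \eqref{occupation} is Robert's. The stopping time construction in Lemma~\ref{LEM:stop} is the one behind the embedding $V^p\subset U^q$, $p<q$, of Koch and Tataru \cite{KT} (see also \cite{HHK}), and it is closely related to \cite{CK}. Deriving conservation laws from the integral equation itself is an idea of Ozawa \cite{Ozawa}. Our contribution is the dilation, and the direct route from \eqref{nonlinear} to the atomic norm.
\end{remark}

\noindent\textbf{Structure of the paper.}
Section~\ref{SEC:prelim} introduces the spaces and proves two lemmas about them. Theorem~\ref{THM} is proved in Section~\ref{SEC:proof}. Appendix~\ref{SEC:app} is not used in the proof.

\section{Preliminaries}\label{SEC:prelim}

\subsection{Notations}
From now on the hypotheses of Theorem~\ref{THM} and (A0) are in force. Fix an arbitrary $T_*>0$. The letter $I$ denotes a nonempty interval $[a,b)\subset[0,T_*)$. Constants may depend on $T_*$ and $W$, but never on $I$. Since $T\le1$ in \eqref{nonlinear}, we may assume $\eta\le1$. We fix one $r>2$ for which \eqref{upper} holds for all $S\in\EE$, and we write
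\[
U(t)=e^{-W_t\LL}.
\]
From (A1) or (A1)* we need only that $e^{-z\LL}$ is a strongly continuous unitary group commuting with the powers of $\jb D$.

\subsection{Properties of the modulation}
Set
\[
h(I)=|I|+\|\ell_I\|_{L^\infty},\qquad\eps(I)=|I|^\eta h(I)^{1-\eta}.
\]
Both quantities increase with $I$. They are finite by (A0), since $\ell_I$ vanishes outside the compact set $W([0,T_*])$. Moreover,
\begin{equation}\label{small}
\lim_{\tau\to0}\ \sup_{|I|\le\tau}\eps(I)=0\qquad\text{if $\eta>0$ or (A0)* holds.}
\end{equation}
For $\eta>0$ this is clear. Under (A0)* it follows from $\ell_I=\ell_{[0,b]}-\ell_{[0,a]}$ and the uniform continuity of $t\mapsto\ell_{[0,t]}\in L^\infty$ on $[0,T_*]$.

\subsection{Function spaces}
We measure time in units of $h(I)$, and accordingly put
\[
\|u\|_{\sigma,I}=\sup_{t\in I}\|u(t)\|_{H^\sigma}+\max_{S\in\EE}h(I)^{-1/p(S)}\|\jb D^\sigma u\|_{S(I)} .
\]
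Multiplying $u$ by a function of time with values in $[0,1]$ does not increase this norm.

\begin{definition}\label{DEF:X}
A \emph{step wave} on $I$ is a function
\begin{equation}\label{step}
w(t)=\sum_{k=1}^N\ind_{[t_{k-1},t_k)}(t)\,U(t)\phi_k,\qquad a=t_0<\dots<t_N=b.
\end{equation}
It is an \emph{atom} if $\sum_k\|\phi_k\|_{H^s}^2\le1$. The space $X^s(I)$ consists of the sums $u=\sum_j\lambda_jw_j$ of atoms with $\sum_j|\lambda_j|<\infty$, and $\|u\|_{X^s(I)}$ is the infimum of $\sum_j|\lambda_j|$ over such representations. We write $X^s_T=X^s([0,T))$ and $Z(I)=C(I;H^s)\cap X^s(I)$.
\end{definition}

The norm of $X^s(I)$ dominates $\sup_I\|u(t)\|_{H^s}$, and absolutely convergent series converge in it. Hence $X^s(I)$ and $Z(I)$ are Banach spaces. Atoms remain atoms when restricted to a subinterval or extended by zero. They have a limit at $b$, so elements of $Z(I)$ extend continuously to $[a,b]$.

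\begin{lemma}\label{LEM:step}
There is a constant $K$ such that every step wave \eqref{step} satisfies
\begin{equation}\label{stepbound}
\|w\|_{\sigma,I}\le K\Big(\sum_k\|\phi_k\|_{H^\sigma}^r\Big)^{1/r},\qquad\sigma\in\R .
\end{equation}
In particular, $\|u\|_{s,I}\le K\|u\|_{X^s(I)}$ for all $u\in X^s(I)$.
\end{lemma}

\begin{proof}
Let $J$ be a bounded interval containing $W([0,T_*])$, and let $\phi\in L^2$. Apply \eqref{occupation} to $F(z)=\|e^{-z\LL}\phi\|_X^p$ for the first norm in \eqref{norms}, and to $F(z)=|Be^{-z\LL}\phi(x)|^p$ at each $x$ for the second. This gives
\[
\|U\phi\|_{S(I)}\le h(I)^{1/p}\|e^{-z\LL}\phi\|_{S(J)}\le Ch(I)^{1/p}\|\phi\|_{L^2}.
\]
For the last step, cover $J$ by unit intervals and use \eqref{linear} and the group law on each. Taking $\phi=\jb D^\sigma\phi_k$ and using \eqref{upper} proves \eqref{stepbound}. As $r>2$, atoms have $\|w\|_{s,I}\le K$, and the last claim follows by summing the atomic series.
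\end{proof}

\begin{lemma}\label{LEM:stop}
Let $G:[a,b]\to H^s$ satisfy $G(a)=0$, and let $\jb{G(\cdot),\psi}$ be continuous for each $\psi\in H^\infty$. Suppose that
\begin{equation}\label{count}
\sum_{k=1}^N\|G(t_k)-G(t_{k-1})\|_{H^s}\le AN^{1/r}
\end{equation}
whenever $a\le t_0<\dots<t_N\le b$. Then $UG\in Z(I)$ and $\|UG\|_{X^s(I)}\le C_rA$.
\end{lemma}

\begin{proof}
We may take $A=1$. Put $q=r/(r-1)<2$. If all $N$ increments in \eqref{count} are at least $\lambda>0$, then $N\le\lambda^{-q}$. By the Cauchy criterion, $G$ therefore has one-sided limits in $H^s$ at every point. Pairing with $H^\infty$ shows that they agree with $G$, so $G$ is continuous.

For $j\ge1$, start at $t_0=a$ and let $t_{k+1}$ be the first time in $(t_k,b)$ at which $\|G(t)-G(t_k)\|_{H^s}=2^{-j}$. There are at most $2^{jq}$ such times. Let $G_j$ equal $G(t_k)$ from $t_k$ until the next of these times, or until $b$ if there is none, and let $G_0=0$. Then $\|G-G_j\|_{H^s}\le2^{-j}$ on $I$; for $j=0$ this is \eqref{count} with $N=1$. Thus $G_j-G_{j-1}$ has at most $3\cdot2^{jq}$ steps, each of norm at most $3\cdot2^{-j}$. It follows that
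\[
\|UG\|_{X^s(I)}\le\sum_{j\ge1}\|U(G_j-G_{j-1})\|_{X^s(I)}\le3^{3/2}\sum_{j\ge1}2^{-j(1-q/2)}=:C_r<\infty .\qedhere
\]
\end{proof}

\section{Well-posedness: proof of Theorem~\ref{THM}}\label{SEC:proof}

\subsection{The Duhamel term}
Let $u,v\in Z(I)$, and let $w\in C([a,b];H^{-s})$ have $\|w\|_{-s,I}<\infty$. Put $h=h(I)$ and $T=|I|/h\le1$. The function $\tilde u(t)=u(a+ht)$ satisfies $\|\tilde u\|_{\Sb^s_T}=\|u\|_{s,I}$, and likewise for $v$, $u-v$ and $w$. Apply \eqref{nonlinear} to $\tilde u,\tilde v,\tilde w$. The change of variable contributes a factor $h$, and $hT^\eta=\eps(I)$. With Lemma~\ref{LEM:step} we obtain
\begin{equation}\label{dilated}
\Big|\int_I\jb{\NN(u)-\NN(v),w}\,dt\Big|\le C_0K^{n+1}\,\Theta_I(u,v)\,\|w\|_{-s,I},
\end{equation}
where
\[
\Theta_I(u,v)=\eps(I)\,\|u-v\|_{X^s(I)}\big(\|u\|_{X^s(I)}+\|v\|_{X^s(I)}\big)^n .
\]

\begin{proposition}\label{PROP:Duhamel}
For each $u\in Z(I)$ there is a unique $\DD_Iu\in Z(I)$ such that
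\[
\jb{\DD_Iu(t),U(t)\psi}=\int_a^t\jb{\NN(u(\tau)),U(\tau)\psi}\,d\tau,\qquad t\in I,\ \psi\in H^\infty .
\]
There is a constant $C_*$ such that, for all $u,v\in Z(I)$,
\begin{equation}\label{key}
\|\DD_Iu-\DD_Iv\|_{X^s(I)}\le C_*\,\Theta_I(u,v).
\end{equation}
\end{proposition}

\begin{proof}
Write $F=\NN(u)-\NN(v)$ and $A=C_0K^{n+2}\Theta_I(u,v)$. For $\psi\in H^\infty$, the function $\jb{F,U\psi}$ is integrable on $I$, since $w=U\psi$ is allowed in \eqref{dilated}.

Take $a\le t_0<\dots<t_N\le b$ and $\psi_k\in H^\infty$ with $\|\psi_k\|_{H^{-s}}\le1$. The function
\[
w(t)=\min\big(1,\delta^{-1}\operatorname{dist}(t,\{t_0,\dots,t_N\})\big)\sum_{k=1}^N\ind_{[t_{k-1},t_k)}(t)U(t)\psi_k
\]
is continuous, and $\|w\|_{-s,I}\le KN^{1/r}$ by \eqref{stepbound}. Insert it in \eqref{dilated} and let $\delta\to0$. Dominated convergence gives
\begin{equation}\label{tested}
\Big|\sum_{k=1}^N\int_{t_{k-1}}^{t_k}\jb{F,U\psi_k}\,d\tau\Big|\le AN^{1/r}.
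\end{equation}
By the case $N=1$ and the density of $H^\infty$ in $H^{-s}$, the formula $\jb{G(t),\psi}=\int_a^t\jb{F,U\psi}\,d\tau$ defines $G(t)\in H^s$. These pairings are continuous in $t$, and the supremum of \eqref{tested} over the $\psi_k$ is \eqref{count}. Lemma~\ref{LEM:stop} yields $UG\in Z(I)$ with norm at most $C_rA$. For $v=0$ this constructs $\DD_Iu=UG$. For general $v$ we have $UG=\DD_Iu-\DD_Iv$, which proves \eqref{key}.
\end{proof}

A mild solution in $Z(I)$ with $u(a)=\phi$ is thus a fixed point of
\[
\Phi_\phi(u)=U(\cdot)U(a)^{-1}\phi-\DD_Iu .
\]
Equivalently, $u(a)=\phi$ and, for each $\psi\in H^\infty$, the function $\jb{u,U\psi}$ is absolutely continuous with
\begin{equation}\label{weak}
\frac d{dt}\jb{u,U\psi}=-\jb{\NN(u),U\psi}\quad\text{a.e.}
\end{equation}
Solutions can therefore be restricted to subintervals, and glued along adjacent intervals.

\subsection{Case (i)}
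All the assertions come from the following statement.

\begin{proposition}\label{PROP:local}
Suppose that $R>0$ and
\begin{equation}\label{condition}
C_*\,\eps(I)(5R)^n\le\tfrac12 .
\end{equation}
Then for each $\phi$ with $\|\phi\|_{H^s}\le R$ there is exactly one solution $u\in Z(I)$ with $u(a)=\phi$. The map $\phi\mapsto u$ is $2$-Lipschitz from this ball into $Z(I)$.
\end{proposition}

\begin{proof}
We have $\|U(\cdot)U(a)^{-1}\phi\|_{X^s(I)}\le\|\phi\|_{H^s}$ and $\DD_I0=0$. So \eqref{key} and \eqref{condition} show that $\Phi_\phi$ is a $\frac12$-contraction of the closed ball of radius $2R$ in $Z(I)$ into itself. This gives a solution $u$ and the Lipschitz bound.

Suppose that $v\in Z(I)$, of any size, is a different solution with $v(a)=\phi$. Let $c=\inf\{t:u(t)\ne v(t)\}$, so that $u(c)=v(c)$. Write $v=\sum_j\lambda_jw_j$ with atoms $w_j$, and choose $M$ with $\sum_{j>M}|\lambda_j|\le R/2$. Take $I'=[c,c')\subset I$ so short that $w_1,\dots,w_M$ have no break point in $(c,c')$. On $I'$, the sum $\sum_{j\le M}\lambda_jw_j$ is a single free wave, of norm at most $\|v(c)\|_{H^s}+R/2\le5R/2$. Hence $\|v\|_{X^s(I')}\le3R$. Since $u-v=\DD_{I'}v-\DD_{I'}u$ on $I'$ and $\eps(I')\le\eps(I)$, we get
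\[
\|u-v\|_{X^s(I')}\le\tfrac12\|u-v\|_{X^s(I')}.
\]
Thus $u=v$ on $I'$, contrary to the choice of $c$.
\end{proof}

Now let $I=[0,T)$. If $\eta>0$ or (A0)* holds, take $T_*=1$; for any $R$, \eqref{small} gives \eqref{condition} once $T$ is small. If $\eta=0$ and $T$ is given, take $T_*=T$; as $\eps(I)$ is finite, \eqref{condition} holds once $R$ is small. This proves Theorem~\ref{THM}(i).

\subsection{Case (ii)}
Let $s=0$, assume (A3), and let $u\in Z(I)$ be a solution. We first show that $\|u(b)\|_{L^2}=\|u(a)\|_{L^2}$. Choose an orthonormal basis $(e_k)$ of $L^2$ contained in $H^\infty$, and put
\[
u_M(t)=\sum_{k\le M}\jb{u(t),U(t)e_k}\,U(t)e_k\in H^\infty .
\]
The map $u\mapsto u_M$ sends atoms to atoms, and it tends to the identity on each atom as $M\to\infty$. Summing the atomic series, we find that $u_M\to u$ in $X^0(I)$. By \eqref{weak} and (A3),
\[
\frac d{dt}\|u_M\|_{L^2}^2=-2\Real\jb{\NN(u),u_M}=-2\Real\jb{\NN(u)-\NN(u_M),u_M}.
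\]
By \eqref{dilated} and Lemma~\ref{LEM:step}, the integral of the right side over $I$ is at most $C\Theta_I(u,u_M)\|u\|_{X^0(I)}$ in absolute value. This tends to $0$, which proves the conservation of mass.

Given $u_0\in L^2$ and any $T_*$, fix $R>\|u_0\|_{L^2}$. By \eqref{small}, we can divide $[0,T_*)$ into finitely many intervals that satisfy \eqref{condition}. As the mass is conserved, Proposition~\ref{PROP:local} applies on each of them in turn. Gluing gives a unique solution in $C([0,T_*);L^2)\cap X^0_{T_*}$, and $T_*$ was arbitrary. For negative times, replace $(W_t,\NN)$ by $(W_{-t},-\NN)$. This completes the proof of Theorem~\ref{THM}.\qed

\appendix
\section{About reversed norms}\label{SEC:app}
We show that Theorem~\ref{THM}(i) can fail without \eqref{upper}, even for $W_t=t$. Take $\M=\K=\R$, $\LL=\partial_x$ and $s=0$, so that $e^{-t\LL}\phi=\phi(\cdot-t)$.

For $m\ge1$ write $N=N_m=2^{2^m}$, and let $1\le k\le N$. Choose intervals $J_{m,k}\subset(-\infty,-2]$ of length $1/N$, at mutual distance at least $2$. Put $J'_{m,k}=3m+[\frac kN,\frac{k+1}N]$ and
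\[
B_{m,k}\phi=N^{3/4}\int_{J_{m,k}}\phi,\qquad B'_{m,k}\phi=N^{3/4}\int_{J'_{m,k}}\phi .
\]
Let $\EE$ consist of $\|Bu\|_{\ell^2_{m,k}L^4_t}$ and $\|B'u\|_{\ell^\infty_{m,k}L^4_t}$. If sequences are viewed as step functions on $\R$, these have the second form in \eqref{norms}, with $Y=L^2$ and $Y=L^\infty$. Completeness follows from Fatou's lemma. (To make $B$ and $B'$ injective, append the coordinates $2^{-i}\jb{\phi,f_i}$ for an orthonormal basis $(f_i)$; nothing below changes.)

By Young's inequality, $\|B_{m,k}e^{-t\LL}\phi\|_{L^4([0,1])}\le\|\phi\|_{L^2(J_{m,k}-[0,1])}$, and similarly for $B'$. The sets $J_{m,k}-[0,1]$ are disjoint, so \eqref{linear} holds. Define
\[
\NN(\phi)=-\sum_{m,k}m^{-1}N^{1/4}(B'_{m,k}\phi)^3\,\ind_{J_{m,k}} .
\]
Since $|B'_{m,k}\phi|\le N^{1/4}\|\phi\|_{L^2(J'_{m,k})}$, this maps $L^2$ into $L^1\subset H^{-1}$. Moreover
\[
\jb{\NN(\phi),w}=-\sum_{m,k}m^{-1}N^{-1/2}(B'_{m,k}\phi)^3B_{m,k}w,\qquad\sum_{m,k}m^{-2}N^{-1}<\infty .
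\]
H\"older's inequality in $t$ and Cauchy--Schwarz in $(m,k)$ then give \eqref{nonlinear}, with $n=2$ and $\eta=0$.

Let $\delta>0$ and $u_0=\delta\sum_mm^{-1}N^{1/2}\ind_{3m+[0,1/N]}\in L^2$. Suppose that $u\in X^0_T$ is a solution for some $T\le1$. The Duhamel term is supported in $\{x\le-1\}$, so $B'_{m,k}u(t)=\delta m^{-1}N^{1/4}\Lambda(Nt-k)$, where $\Lambda(y)=(1-|y|)_+$. Therefore
\[
e^{t\LL}u(t)=u_0+\delta^3\sum_{m,k}m^{-4}N\int_0^t\Lambda(N\tau-k)^3\,\ind_{J_{m,k}-\tau}\,d\tau .
\]
Fix a large $m$, and let $M$ be the largest integer less than $NT$. For $1\le k\le M$, let $g_k$ be the $L^2$-normalized indicator function of $J_{m,k}-[\frac{k-1}N,\frac{k+1}N]$. The $g_k$ are orthonormal. For $1\le j\le M$, the number $a_{jk}(u)=\jb{e^{(j/N)\LL}u(j/N),g_k}$ is $0$ if $j<k$, and is $\delta^3m^{-4}(12N)^{-1/2}$ if $j>k$. Hence
\[
\Gamma(u):=\sum_{\substack{1\le j,k\le M\\ j\ne k}}\frac{a_{jk}(u)}{j-k}\gtrsim\delta^3m^{-4}N^{-1/2}M\log M .
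\]
On the other hand, Hilbert's inequality \cite{HLP} states that the matrix with zero diagonal and other entries $1/(j-k)$ has norm at most $\pi$ on $\ell^2$. Consider an atom $w$ whose $l$-th step has profile $\phi_l$ and contains $M_l$ of the times $j/N$. Then
\[
|\Gamma(w)|\le\pi\sum_lM_l^{1/2}\|\phi_l\|_{L^2}\le\pi M^{1/2}.
\]
It follows that $\|u\|_{X^0_T}\gtrsim\delta^3T^{1/2}m^{-4}\log(N_mT)$, which is unbounded in $m$. So there is no solution in $X^0_T$, however small $\delta$ and $T$ are.

\begin{thebibliography}{99}

\bibitem{DBD} A.~de Bouard and A.~Debussche, \emph{The nonlinear Schr\"odinger equation with white noise dispersion}, J. Funct. Anal. 259 (2010), 1300--1321.

\bibitem{CG} K.~Chouk and M.~Gubinelli, \emph{Nonlinear PDEs with modulated dispersion I: Nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations 40 (2015), 2047--2081.

\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

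\bibitem{DT} A.~Debussche and Y.~Tsutsumi, \emph{1D quintic nonlinear Schr\"odinger equation with white noise dispersion}, J. Math. Pures Appl. 96 (2011), 363--376.

\bibitem{DR} R.~Duboscq and A.~R\'eveillac, \emph{On a stochastic Hardy--Littlewood--Sobolev inequality with application to Strichartz estimates for a noisy dispersion}, Ann. H. Lebesgue 5 (2022), 263--274.

\bibitem{GH} D.~Geman and J.~Horowitz, \emph{Occupation densities}, Ann. Probab. 8 (1980), 1--67.

\bibitem{HHK} M.~Hadac, S.~Herr and H.~Koch, \emph{Well-posedness and scattering for the KP-II equation in a critical space}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009), 917--941.

\bibitem{HLP} G.~H.~Hardy, J.~E.~Littlewood and G.~P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{KT} H.~Koch and D.~Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. 58 (2005), 217--284.

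\bibitem{MVH} J.~Murphy and T.~Van Hoose, \emph{Well-posedness and blowup for the dispersion-managed nonlinear Schr\"odinger equation}, arXiv:2110.08372.

\bibitem{MZ} J.~Murphy and J.~Zheng, \emph{The double-endpoint Strichartz estimate for dispersion-managed Schr\"odinger equations}, arXiv:2611.26850.

\bibitem{Ozawa} T.~Ozawa, \emph{Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations 25 (2006), 403--408.

\bibitem{R} T.~Robert, \emph{Remarks on nonlinear dispersive PDEs with rough dispersion management}, arXiv:2410.23038 (revised version).

\bibitem{Tanaka} T.~Tanaka, \emph{Remark on the local well-posedness for NLS with the modulated dispersion}, arXiv:2407.20005.

\end{thebibliography}

\end{document}
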